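\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathcal Z}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathbb M}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\Cs}{\mathrm{C}^*}

\title[Property $\Gamma$ and convexity]{$\Z$-stability from stabilised property $\Gamma$ by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Castillejos and Evington that a simple separable nuclear $\Cs$-algebra $A$ with stabilised property $\Gamma$ and $\Cu(A)\cong\Cu(A\otimes\Z)$ is $\Z$-stable. Property $\Gamma$ serves to average finitely many order zero maps, with weights supplied by the Hahn--Banach theorem. This replaces complemented partitions of unity and makes compactness of the tracial state space unnecessary.
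\end{abstract}

\maketitle

\section*{Introduction}

By Connes' theorem, an injective von Neumann algebra of type II$_1$ with separable predual contains approximately central unital copies of every matrix algebra (\cite{Co76}). For a simple nuclear $\Cs$-algebra, this provides approximately central matrix cones that are large in any one given trace. Matui and Sato showed how to reach absorption of the Jiang--Su algebra $\Z$ from strict comparison, once such cones are large in all traces simultaneously (\cite{MS12}). \emph{Uniform property $\Gamma$} (\cite{CETWW,CETW}) allows one to pass from one trace to all of them. Castillejos and Evington adapted it to unbounded traces, under the name \emph{stabilised property $\Gamma$}, and proved the following.

\begin{introthm}[{\cite[Theorem A]{CE}}]\label{thm:A}
A simple, separable, nuclear $\Cs$-algebra $A$ which has stabilised property $\Gamma$ and satisfies $\Cu(A)\cong\Cu(A\otimes\Z)$ is $\Z$-stable.
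\end{introthm}

Their proof shows that stabilised property $\Gamma$ is a stable invariant, and realises a continuous rank function in order to replace $A$ by an algebra with compact tracial state space. It then applies \cite[Theorem 4.6]{CETW}, which rests on the construction of complemented partitions of unity in \cite[Section 3]{CETWW}, followed by a non-unital form of the Matui--Sato theorem.

The hypothesis of property $\Gamma$ has recently been removed. Evington, Hua, Schafhauser, Seth, Tikuisis and White prove that pure, simple, separable, nuclear $\Cs$-algebras are $\Z$-stable (\cite{EHSSTW}), which together with work of Thiel (\cite{Th26}) settles the Toms--Winter conjecture; see also \cite{OA1,OA2}. These stronger results require further machinery. The proof in \cite{EHSSTW} develops regularity and local quantisation for tracially complete $\Cs$-algebras before invoking the Matui--Sato theorem, while \cite{OA2} constructs uniform property $\Gamma$ and then applies the criteria of \cite{CETW,CLS}.

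In this note, we prove Theorem \ref{thm:A} directly. Only one consequence of the Cuntz semigroup hypothesis is needed.

\begin{introthm}\label{thm:B}
A simple, separable, nuclear $\Cs$-algebra which has stabilised property $\Gamma$ and almost unperforated Cuntz semigroup is $\Z$-stable.
\end{introthm}

The idea is easiest to describe for unital $A$. For each trace $\tau$, there is an approximately central order zero map $\psi\colon\M_n\to A$ with $\tau(1-\psi(1))<\epsilon$. This quantity is affine in $\tau$. By the Hahn--Banach theorem, there are therefore such maps $\psi_1,\dots,\psi_m$ for which the \emph{average} of the numbers $\tau(1-\psi_i(1))$ is less than $\epsilon$ for every $\tau$. An average of order zero maps need not have order zero. However, if $h_1,\dots,h_m$ are the orthogonal central elements given by property $\Gamma$, then
\[
h_1\psi_1+\dots+h_m\psi_m
\]
has order zero, is as central as the $\psi_i$, and has the same traces as their average. So there is no need for a partition of unity adapted to the regions of the trace space where each $\psi_i$ is large. The argument works equally well for traces of norm at most one, and these always form a compact set. This is why the non-unital case needs neither ranks nor stable invariance of property $\Gamma$.

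Convexity arguments over the trace space are familiar in this subject (see \cite{Oz13} and \cite[Section 6]{CCEGSTW}), and property $\Gamma$ is used to orthogonalise weak partitions of unity in \cite[Lemma 3.7]{CETWW}. Our contribution is to apply the two devices to the order zero maps themselves (Proposition \ref{prop:glue}). The single trace result and the Matui--Sato argument are known. We include proofs of both, following \cite{Sa11,MS12,KR14}, so that no part of the passage from property $\Gamma$ to $\Z$-stability is left to a citation. The deep results we quote, namely those of Connes and Haagerup and, for traceless algebras, Kirchberg, also underlie the original proof.

\subsection*{Structure of the paper} Section 1 fixes notation and states the background results. Section 2 contains the convexity argument. In Section 3, we bring in comparison and deduce Theorems \ref{thm:A} and \ref{thm:B}.

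\section{Preliminaries}

\subsection{Notation}
The matrix units of $\M_n$ are written $e_{ij}$, and $B^\sim$ is the minimal unitisation of a $\Cs$-algebra $B$. Fix a free ultrafilter $\omega$ on $\N$. For separable $B$, let $B_\omega$ be the norm ultrapower and let
\[
F_\omega(B)=(B_\omega\cap B')/\{x\in B_\omega: xB=Bx=0\}
\]
be Kirchberg's central sequence algebra. Any element acting as a unit on $B$ represents the unit of $F_\omega(B)$.

By a \emph{diagonal argument} we mean Kirchberg's $\epsilon$-test \cite[Lemma A.1]{Ki06}: countably many conditions of the form $\lim_{k\to\omega}f_k(x_k)=0$, with $f_k\geq0$, can be met by one bounded sequence $(x_k)$, provided that any finitely many can be met to any tolerance with a fixed norm bound.

\subsection{Order zero maps}
All order zero maps are understood to be completely positive and contractive. Such a map $\varphi\colon\M_n\to D$ has the form $\varphi(x)=\varphi(1)\rho(x)$, where $\rho\colon \M_n\to D^{**}$ is a $^*$-homomorphism commuting with $\varphi(1)$, and $\varphi(1)^t\rho(x)\in\Cs(\varphi(\M_n))$ for $t>0$ (\cite{WZ09}). Order zero maps from finite-dimensional $\Cs$-algebras lift along surjective $^*$-homomorphisms (\cite[Theorem 4.9]{Lo93}). In particular, finite families of orthogonal positive contractions lift.

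\subsection{Traces}\label{sec:traces}
Let $A$ be simple and separable, and let $T^+(A)$ be its cone of densely defined lower semicontinuous traces. Non-zero elements of $T^+(A)$ are faithful. Suppose that $T^+(A)\neq\{0\}$. Fix $a_0\in A_+$ of norm one, and set
\[
B=\overline{(a_0-\tfrac12)_+A(a_0-\tfrac12)_+},\qquad
X=\{\tau\in T^+(A):\|\tau|_B\|=1\}.
\]

\begin{lemma}\label{lem:X}
Every non-zero $\tau\in T^+(A)$ is a multiple of an element of $X$, and $\inf_{\tau\in X}\tau(z)>0$ for every non-zero $z\in A_+$.
\end{lemma}

\begin{proof}
Given $z$, simplicity provides $y_1,\dots,y_l\in A$ with $(a_0-\frac14)_+=\sum_iy_i^*zy_i$ (approximate $a_0$ by such a sum and use \cite[Lemma 2.2]{KR02}). Every positive contraction in $B$ is dominated by $4(a_0-\frac14)_+$. Hence $\|\tau|_B\|\leq4\sum_i\|y_i\|^2\,\tau(z)$ for $\tau\in T^+(A)$, which gives the second claim. Choosing $z$ with $\tau(z)<\infty$ shows that $\tau|_B$ is bounded, and faithfulness gives the first.
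\end{proof}

Let $X_\omega$ be the set of tracial states on $B_\omega$ of the form $(y_k)\mapsto\lim_{k\to\omega}\tau_k(y_k)$ with $\tau_k\in X$. If $y=(y_k)\in B_\omega$ with each $y_k$ self-adjoint, then choosing $\tau_k$ to attain the supremum within $1/k$ shows that
\begin{equation}\label{eq:sup}
\lim_{k\to\omega}\,\sup_{\tau\in X}\tau(y_k)=\max_{\tau\in X_\omega}\tau(y).
\end{equation}
The same holds with infimum and minimum.

\subsection{Stabilised property $\Gamma$}
A sequence $(\tau_k)$ of lower semicontinuous traces on $A$ determines a \emph{generalised limit trace} on $A_\omega$ (\cite{Sz21}), given on positive elements by
\[
(y_k)\mapsto\sup_{\epsilon>0}\lim_{k\to\omega}\tau_k((y_k-\epsilon)_+).
\]

\begin{definition}[{\cite[Definition 2.5]{CE}}]\label{def:gamma}
A separable $\Cs$-algebra $A$ has \emph{stabilised property $\Gamma$} if, for each $m\in\N$, the algebra $F_\omega(A)$ contains pairwise orthogonal positive contractions $h_1,\dots,h_m$ such that $\tau(ah_i)=\tau(a)/m$ whenever $\tau$ is a generalised limit trace and $a\in A_+$ has $\tau(a)<\infty$. Here $ah_i$ is computed using any lift of $h_i$ to $A_\omega\cap A'$.
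\end{definition}

\subsection{Comparison}
Write $\precsim$ for Cuntz subequivalence and $d_\tau(y)=\lim_l\tau(y^{1/l})$. Let $A$ be simple and exact, and suppose that $\Cu(A)$ is \emph{almost unperforated}, i.e.\ $(k+1)[y]\leq k[z]$ implies $[y]\leq[z]$. Lower semicontinuous $2$-quasitraces on $A$ are traces (\cite{Ha14}, \cite[Remark 2.29(i)]{BK04}). So \cite[Propositions 4.2 and 6.2]{ERS11} give \emph{strict comparison}: for $y,z\in A_+$ with $z\neq0$,
\begin{equation}\label{eq:comp}
d_\tau(y)<1\text{ for all }\tau\in T^+(A)\text{ with }d_\tau(z)=1
\quad\Longrightarrow\quad y\precsim z.
\end{equation}
If $y\precsim z$ and $\delta>0$, there is $r\in A$ with $r^*r=(y-\delta)_+$ and $rr^*\in\overline{zAz}$ (\cite[Proposition 2.4]{Ro92}). When $y$ and $z$ lie in a hereditary subalgebra, so does $r$.

\subsection{A criterion for $\Z$-stability}
We shall recognise $\Z$-stability by the usual test.

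\begin{proposition}[\cite{RW10,Sa10,Na13}]\label{prop:criterion}
Let $B$ be a separable $\Cs$-algebra. Suppose that for each $n\geq2$ there are an order zero map $\varphi\colon\M_n\to F_\omega(B)$ and $s\in F_\omega(B)$ with $s^*s=1-\varphi(1)$ and $\varphi(e_{11})s=s$. Then $B$ is $\Z$-stable.
\end{proposition}

Indeed, these relations yield a unital $^*$-homomorphism from the dimension drop algebra $Z_{n,n+1}$ to $F_\omega(B)$ (\cite[Proposition 5.1]{RW10}, \cite[Proposition 2.1]{Sa10}), and \cite[Proposition 5.1]{Na13} applies. The latter is phrased with ordinary limits, to which one passes by taking a subsequence.

\section{Averaging order zero maps}

Throughout this section, $A$ is simple, separable and nuclear, $T^+(A)\neq\{0\}$, and $A$ has stabilised property $\Gamma$. We take $B$ and $X$ as in Section \ref{sec:traces}. Being hereditary in $A$, the algebra $B$ is simple, separable and nuclear. We first record what Definition \ref{def:gamma} says about $B$.

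\begin{lemma}\label{lem:gamma}
For each $m\in\N$, there are pairwise orthogonal positive contractions $h_1,\dots,h_m\in A_\omega\cap A'$ such that $h_iB\subseteq B_\omega$ and
\begin{equation}\label{eq:gamma}
\tau(h_ib)=\tfrac1m\tau(b),\qquad b\in B,\ \tau\in X_\omega.
\end{equation}
Moreover, the image of an irreducible representation of $B$ contains no non-zero compact operator.
\end{lemma}

\begin{proof}
Lift the elements of Definition \ref{def:gamma} to orthogonal positive contractions in $A_\omega\cap A'$. For $b\in B_+$, we have $h_ib=b^{1/2}h_ib^{1/2}\in B_\omega$. If $\tau_k\in X$ and $y_k\in B_+$, then $|\tau_k(y_k)-\tau_k((y_k-\epsilon)_+)|\leq\epsilon$. So the generalised limit trace of $(\tau_k)$ agrees on $(B_\omega)_+$ with the corresponding element of $X_\omega$. This gives \eqref{eq:gamma} for positive $b$, and hence for all $b$.

If the last claim failed, then by simplicity $B$ would be isomorphic to the compact operators on some Hilbert space. It would contain a projection $p\neq0$ with $pBp=\mathbb Cp$. Take $m=2$. Then $h_ip=ph_ip\in\mathbb Cp$, so $h_1p=h_2p=\frac12p$ by \eqref{eq:gamma}. This contradicts $h_1h_2=0$.
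\end{proof}

Next we treat a single trace. The lifting of central sequences in this proof is due to Sato \cite{Sa11} and Kirchberg--R{\o}rdam \cite[Theorem 3.3]{KR14}.

\begin{lemma}\label{lem:one}
Let $\tau$ be a tracial state on $B$ and $n\geq2$. There are order zero maps $\psi_k\colon\M_n\to B$ such that
\[
\lim_{k\to\omega}\tau(\psi_k(1))=1,\qquad
\lim_{k\to\omega}\|[\psi_k(x),b]\|=0\quad(x\in\M_n,\ b\in B).
\]
\end{lemma}

\begin{proof}
The finite von Neumann algebra $N=\pi_\tau(B)''$ is injective and has separable predual. It is of type II$_1$, since $B$ has no non-zero finite-dimensional representation. By Connes' theorem (\cite{Co76}; see \cite[Section XVI.1]{Ta03} for the non-factor case), $N$ is the tensor product of its centre with the hyperfinite II$_1$ factor. Write the latter as an infinite tensor power of $\M_n$. Its successive tensor factors define a unital $^*$-homomorphism $\theta\colon\M_n\to N^\omega\cap N'$, where $N^\omega$ is the tracial ultrapower of $(N,\tau)$.

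The natural map $q\colon B_\omega\to N^\omega$ is onto by Kaplansky's density theorem. Suppose that $y\in B_\omega$ and $q(y)\in N'$. Put $D=\Cs(B,y)$, and let $(u_j)$ be an approximate unit of $D\cap\ker q$ that is quasicentral in $D$. Then $q((1-u_j)y)=q(y)$. For $b\in B$, we have $[y,b]\in D\cap \ker q$, so
\[
[(1-u_j)y,b]=(1-u_j)[y,b]-[u_j,b]y\longrightarrow0.
\]
A diagonal argument shows that $q(y)\in q(B_\omega\cap B')$. Thus $\theta$ lifts to an order zero map into $B_\omega\cap B'$, and a further lift to $\ell^\infty(B)$ gives $(\psi_k)$.
\end{proof}

We now come to the main step.

\begin{proposition}\label{prop:glue}
Let $n\geq2$, let $\F\subseteq B$ be finite, and let $b\in B_+$ and $\epsilon>0$. There is an order zero map $\varphi\colon\M_n\to B$ such that
\begin{gather}
\|[\varphi(e_{ij}),a]\|<\epsilon,\qquad a\in\F,\ 1\leq i,j\leq n,\label{eq:central}\\
\sup_{\tau\in X}\tau\big(b(1-\varphi(1))\big)<\epsilon.\label{eq:large}
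\end{gather}
\end{proposition}

\begin{proof}
Let $\mathcal S$ be the set of order zero maps $\M_n\to B$ satisfying \eqref{eq:central}, and let $Q$ be the weak$^*$-compact convex set of positive tracial functionals on $B$ of norm at most one. Each $\psi\in\mathcal S$ defines a continuous affine function
\[
\Delta_\psi(\tau)=\tau\big(b(1-\psi(1))\big),\qquad\tau\in Q,
\]
and $0\leq\Delta_\psi(\tau)\leq\|b\|\big(\|\tau\|-\tau(\psi(1))\big)$. By Lemma \ref{lem:one}, for every $\tau\in Q$ there is $\psi\in\mathcal S$ with $\Delta_\psi(\tau)<\epsilon$. By compactness, finitely many maps $\psi_1,\dots,\psi_l$ suffice. In other words, the compact convex set
\[
\{(\Delta_{\psi_1}(\tau),\dots,\Delta_{\psi_l}(\tau)):\tau\in Q\}\subseteq\mathbb R^l
\]
is disjoint from $[\epsilon,\infty)^l$. Separate the two sets strictly by a linear functional that is larger on $[\epsilon,\infty)^l$. Being bounded below there, it has non-negative coefficients $t_i$, and we may normalise so that $\sum_it_i=1$. Then $\max_Q\sum_it_i\Delta_{\psi_i}<\epsilon$. After perturbing the $t_i$ to be rational and listing the maps with repetitions, we have $\psi_1,\dots,\psi_m\in\mathcal S$ with
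\begin{equation}\label{eq:average}
\max_{\tau\in Q}\ \frac1m\sum_{i=1}^m\Delta_{\psi_i}(\tau)<\epsilon.
\end{equation}

Take $h_1,\dots,h_m$ from Lemma \ref{lem:gamma} and define
\[
\Psi\colon\M_n\to B_\omega,\qquad\Psi(x)=\sum_{i=1}^mh_i\psi_i(x).
\]
The $h_i$ commute with $B$ and are pairwise orthogonal, so the summands are order zero maps with orthogonal ranges. Hence $\Psi$ has order zero, and
\[
\|[\Psi(x),a]\|=\Big\|\sum_ih_i[\psi_i(x),a]\Big\|\leq\max_i\|[\psi_i(x),a]\|,\qquad a\in B.
\]
For $\tau\in X_\omega$, we have $\tau|_B\in Q$. Applying \eqref{eq:gamma} to the elements $b\psi_i(1)$ gives
\[
\tau\big(b(1-\Psi(1))\big)=\tau(b)-\frac1m\sum_{i=1}^m\tau(b\psi_i(1))
=\frac1m\sum_{i=1}^m\Delta_{\psi_i}(\tau|_B)<\epsilon.
\]
Lift $\Psi$ to a sequence of order zero maps $\Psi_k\colon\M_n\to B$. By the last two displays and \eqref{eq:sup}, applied to $b^{1/2}(1-\Psi(1))b^{1/2}$, the map $\Psi_k$ satisfies \eqref{eq:central} and \eqref{eq:large} for $\omega$-almost all $k$.
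\end{proof}

\begin{remark}
No hypothesis on $\Cu(A)$ has been used so far. If $A$ is unital, we may take $a_0=b=1$, so that $B=A$ and $X$ is the tracial state space. Proposition \ref{prop:glue} then recovers, for simple algebras, the implication from uniform property $\Gamma$ to the uniform McDuff property in \cite[Theorem 4.6]{CETW}.
\end{remark}

\section{$\Z$-stability}

For the next two lemmas, we keep the assumptions of Section 2. They make up Matui and Sato's proof of property (SI) from \cite{MS12}, in the form based on a single pure state that goes back to \cite{KR14}; see \cite{Sz21} for a general non-unital version. Fix a pure state $\lambda$ on $B$.

\begin{lemma}\label{lem:pure}
Given a finite set $\F\subseteq B^\sim$ and $\epsilon>0$, there are $c_1,\dots,c_L\in B^\sim$ and $d_1,\dots,d_L\in B$ such that
\[
\Big\|a-\sum_{i,j=1}^L\lambda(d_i^*ad_j)\,c_i^*c_j\Big\|<\epsilon,\qquad a\in\F.
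\]
\end{lemma}

\begin{proof}
By nuclearity, there are unital completely positive maps $\alpha\colon B^\sim\to\M_R$ and $\beta\colon\M_R\to B^\sim$ with $\|a-\beta\alpha(a)\|<\epsilon$ for $a\in\F$. The matrix $[\beta(e_{ij})]$ is positive, so $\beta(e_{ij})=\sum_{l=1}^Rc_{li}^*c_{lj}$ for some $c_{li}\in B^\sim$. Put $L=R^2$ and $\alpha'=1_R\otimes\alpha\colon B^\sim\to\M_L$. Relabelling the pairs $(l,i)$ by a single index, we get
\[
\beta\alpha(a)=\sum_{i,j=1}^L\alpha'(a)_{ij}\,c_i^*c_j.
\]

Let $(\pi,H,\xi)$ be the GNS representation of $\lambda$. Its extension to $B^\sim$ is faithful, and by Lemma \ref{lem:gamma} its image contains no non-zero compact operator. By the matrix form of Glimm's lemma (\cite[Proposition 1.7.1]{BO08}), $\alpha'$ is therefore a point-norm limit of maps $V^*\pi(\cdot)V$ with $V\colon\mathbb C^L\to H$ isometric. Since $\pi(B)\xi$ is dense in $H$, the columns of $V$ can be approximated by vectors $\pi(d_i)\xi$ with $d_i\in B$. So we can make $\lambda(d_i^*ad_j)$ as close as we like to $\alpha'(a)_{ij}$ for all $a\in\F$.
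\end{proof}

\begin{lemma}\label{lem:SI}
Suppose in addition that $\Cu(A)$ is almost unperforated. Let $e,f\in B_\omega\cap B'$ be positive contractions and let $\gamma>0$ be such that
\[
\tau(e)=0,\qquad\tau(bf^l)=\gamma\tau(b)\qquad(\tau\in X_\omega,\ b\in B,\ l\geq1).
\]
Then there is $s\in B_\omega\cap B'$ with $s^*s=e$ and $fs=s$.
\end{lemma}

\begin{proof}
We first show that for every $x\in B_+$ of norm one there is $r\in B_\omega$ with
\begin{equation}\label{eq:r}
r^*r=e,\qquad xr=fr=r.
\end{equation}
Put $w=xf$. For $\tau\in X_\omega$, we have $\tau(w^l)=\gamma\tau(x^l)$ for all $l\geq1$, and so $\tau(g(w))=\gamma\tau(g(x))$ for all $g\in C_0(0,1]$. Represent $e$ and $w$ by sequences of positive contractions $(e_k)$ and $(w_k)$ in $B$. Fix $0<\delta<1$ and put $z_k=(w_k-(1-\delta))_+$. By \eqref{eq:sup} and Lemma \ref{lem:X},
\[
\lim_{k\to\omega}\inf_{\tau\in X}\tau(z_k)\geq\gamma\inf_{\tau\in X}\tau\big((x-(1-\delta))_+\big)>0,
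\qquad\lim_{k\to\omega}\sup_{\tau\in X}\tau(e_k)=0.
\]
Hence, for $\omega$-almost all $k$,
\[
d_\tau((e_k-\delta)_+)\leq\delta^{-1}\tau(e_k)<\tau(z_k)\leq d_\tau(z_k),\qquad\tau\in X.
\]
For these $k$, Lemma \ref{lem:X} and \eqref{eq:comp} give $(e_k-\delta)_+\precsim z_k$. So there is $r_k\in B$ with $r_k^*r_k=(e_k-2\delta)_+$ and $r_kr_k^*\in\overline{z_kBz_k}$. This $r_k$ is a contraction satisfying $\|r_k^*r_k-e_k\|\leq2\delta$ and $\|(1-w_k)r_k\|\leq\delta$. As $\delta$ is arbitrary, a diagonal argument gives $r\in B_\omega$ with $r^*r=e$ and $wr=r$. Both $1-x$ and $1-f$ lie between $0$ and $1-w$, so \eqref{eq:r} follows.

Now let $\F\subseteq B^\sim$ be a finite set containing $1$, let $0<\epsilon<1$, and take $c_i,d_i$ from Lemma \ref{lem:pure}. Choose $\eta>0$ with $\eta(\sum_i\|c_i\|)^2<\epsilon$. By excision of pure states (\cite[Proposition 2.2]{AAP86}), there is $x\in B_+$ of norm one with
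\[
\|xd_i^*ad_jx-\lambda(d_i^*ad_j)x^2\|<\eta,\qquad a\in\F,\ 1\leq i,j\leq L.
\]
With $r$ as in \eqref{eq:r}, it follows that $\|r^*d_i^*ad_jr-\lambda(d_i^*ad_j)e\|<\eta$. Set $s=\sum_id_irc_i\in B_\omega$. Since $e$ and $f$ commute with $B^\sim$, we have $fs=s$ and, for $a\in\F$,
\[
\|s^*as-ea\|\leq\epsilon+\Big\|e\Big(\sum_{i,j}\lambda(d_i^*ad_j)c_i^*c_j-a\Big)\Big\|<2\epsilon.
\]
Taking $a=1$ shows that $\|s\|^2\leq3$. A diagonal argument therefore gives $s\in B_\omega$ with $fs=s$ and $s^*as=ea$ for all $a\in B^\sim$. In particular, $s^*s=e$. Finally, for $a\in B$,
\begin{align*}
(as-sa)^*(as-sa)&=s^*a^*as-(s^*a^*s)a-a^*(s^*as)+a^*(s^*s)a\\
&=ea^*a-ea^*a-a^*ea+a^*ea=0,
\end{align*}
so $s$ commutes with $B$.
\end{proof}

It remains to assemble the pieces.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $A$ be as in the statement. If $T^+(A)=\{0\}$, then $A\not\cong\mathbb C$, and \eqref{eq:comp} says that all non-zero positive elements of $A$ are Cuntz equivalent. So $A$ is purely infinite, and $A\cong A\otimes\mathcal O_\infty$ by Kirchberg's absorption theorem (\cite[Theorem 3.15]{KP00}, \cite[Theorem 7.2.6]{Ro02}). Since $\mathcal O_\infty$ is $\Z$-stable (\cite{JS99}), so is $A$.

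Suppose now that $T^+(A)\neq\{0\}$, and take $B$ and $X$ as in Section \ref{sec:traces}. Fix $n\geq2$. Let $(v_k)$ be an approximate unit of positive contractions for $B$, and let $(\F_k)$ be an increasing sequence of finite subsets of $B$ with dense union. Proposition \ref{prop:glue}, applied to $\F_k$, $b=v_k^2$ and $\epsilon=1/k$, gives maps $\varphi_k$ which induce an order zero map $\varphi\colon\M_n\to B_\omega\cap B'$. Define positive contractions in $B_\omega\cap B'$ by
\[
e=\big(v_k(1-\varphi_k(1))v_k\big)_k,\qquad f=\varphi(e_{11}).
\]
Then $eb=(1-\varphi(1))b$ for $b\in B$, and $\tau(e)=0$ for $\tau\in X_\omega$ by \eqref{eq:large}.

Let $\tau\in X_\omega$, $b\in B$ and $l\geq1$. The element $b(1-\varphi(1)^l)=eb\sum_{j=0}^{l-1}\varphi(1)^j$ has trace zero by the Cauchy--Schwarz inequality. Write $\varphi=\varphi(1)\rho(\cdot)$ and $y_i=\varphi(1)^{l/2}\rho(e_{i1})\in B_\omega\cap B'$. Then $y_i^*y_i=f^l$ and $\sum_iy_iy_i^*=\varphi(1)^l$, whence
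\[
n\,\tau(bf^l)=\sum_{i=1}^n\tau(by_iy_i^*)=\tau(b\varphi(1)^l)=\tau(b).
\]
So Lemma \ref{lem:SI} applies with $\gamma=1/n$, and provides $s\in B_\omega\cap B'$ with $s^*s=e$ and $\varphi(e_{11})s=s$. As $e+\varphi(1)$ acts as a unit on $B$, the images of $\varphi$ and $s$ in $F_\omega(B)$ satisfy the relations in Proposition \ref{prop:criterion}. Thus $B$ is $\Z$-stable.

By Brown's theorem (\cite[Theorem 2.8]{Br77}), $A\otimes\K\cong B\otimes\K$. A separable $\Cs$-algebra is $\Z$-stable precisely when its stabilisation is (\cite[Corollary 3.2]{TW07}), and so $A$ is $\Z$-stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The semigroup $\Cu(A\otimes\Z)$ is almost unperforated by \cite[Theorem 4.5]{Ro04}, applied to $A\otimes\K\otimes\Z$. The same is then true of $\Cu(A)$, and Theorem \ref{thm:B} applies.
\end{proof}

\end{document}
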